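\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Stable extrapolation of analytic functions\\ with unknown singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately an analytic function can be extrapolated to a point $x>1$ from $N+1$ perturbed, equally spaced samples on $[-1,1]$ when its domain of analyticity is not known. With a known domain and enough samples, the best error at perturbation level $\eps$ is about $\eps^{\omega}$, where $\omega$ is a harmonic measure. We construct one extrapolant whose error is
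\[
\mathcal{O}\big(\eps^{\,\omega^2-o(1)}\big),\qquad N\gg\log(1/\eps),
\]
on every simply connected domain that is symmetric about the real axis. The square cannot be avoided: for small $\omega$, no procedure guarantees an exponent larger than $C\omega^2$, and no linear procedure guarantees one larger than $3e^{-c/\sqrt{\omega}}$. A version of this square law holds for all $N$ and $\eps$, without oversampling, and is sharp up to a constant in the exponent. The loss is the price of uniformity in the function. Indeed, a single procedure attains, asymptotically for each fixed function, the best exponent permitted by the whole Riemann surface of that function. For meromorphic and algebraic functions this exponent is $1$. The proofs rest on product inequalities for the intersection of two domains.
\end{abstract}

\section{Introduction}

Sharp error bounds for extrapolation start from a region in which the function is known to be analytic and bounded, and the methods that attain them are built from that region. Demanet and Townsend~\cite{DT} assume a Bernstein ellipse and use its parameter to choose the degree of a least squares fit. Later work treats other given domains~\cite{GH,Hov,Tre20} and given Riemann surfaces~\cite{CD}. In applications, however, the singularities are usually unknown. One then turns to nonlinear methods such as Pad\'e or AAA approximation, whose success in this setting is documented mainly by experiment~\cite{NT,Tre23}. This paper determines how much accuracy can be guaranteed without knowing the domain, and shows that the guarantee requires a nonlinear method.

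\subsection{Setup}

Fix $x>1$. We call a domain $\Omega\subsetneq\C$ {\em admissible} if it is simply connected, symmetric about the real axis, and contains $[-1,x]$. No smoothness is required of its boundary. We write $B_\Omega(Q)$ for the set of functions analytic in $\Omega$ and bounded there by $Q$. For known parameters $N\geq1$ and $0<\eps<Q$ we assume that
\begin{itemize}
\item $f\in B_\Omega(Q)$ for some admissible $\Omega$, which is {\em not} known; and
\item we are given numbers $y_k$ with $|y_k-f(x_k)|\leq\eps$, where $x_k=2k/N-1$ and $0\leq k\leq N$.
\end{itemize}
A {\em scheme} is any map from the data $y$ to a number $e(x)$. It may depend on $N$, $\eps$, $Q$, and $x$. It is {\em linear} if $e(x)=\sum_k w_ky_k$ for fixed weights $w_k$. Throughout,
\[
L=\log(Q/\eps),\qquad M=1+\min\{N,L\}.
\]
One can think of $M$ as the number of samples that can be put to use at precision $\eps$.

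Two numbers measure how favorable a domain is. The first, $\Lambda(\Omega)\in[0,L]$, is defined by
\begin{equation}\label{eq:Lambda}
e^{-\Lambda(\Omega)}=\sup\left\{|h(x)|:\ h\in B_\Omega(1),\ |h(x_k)|\leq e^{-L}\text{ for all }k\right\}.
\end{equation}
If $\Omega$ were known, the minimax error would be $Qe^{-\Lambda(\Omega)}$, and a linear scheme would attain it~\cite{MO,MR}. We call this the {\em oracle error}. The second is the harmonic measure $\omega(\Omega)$, the probability that Brownian motion started at $x$ hits $[-1,1]$ before it leaves $\Omega$. With enough samples the oracle error is about $Q(\eps/Q)^{\omega(\Omega)}$. For the Bernstein ellipse with parameter $\rho$ one has $\omega=1-\log(x+\sqrt{x^2-1})/\log\rho$, which is the exponent found in~\cite{DT}.

Our extrapolant selects, among all domains on which the data can be fitted by a function bounded by $Q$, one that is as favorable as possible. It then evaluates that fit at $x$.

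\subsection{Main results}

Let $b$ and $C_0$ be the absolute constants of Lemma~\ref{lem:oversampled}, and set
\[
R(\Omega)=\min\{1,\dist([-1,1],\partial\Omega)\},\qquad
\theta(\Omega)=\max\Big\{0,\,1-\frac{bL}{N R(\Omega)}\Big\}.
\]
Thus $\theta(\Omega)\to1$ when $N/L\to\infty$.

\begin{theorem}[Square law]\label{thm:main}
For each of the following bounds there is a scheme that satisfies it for every admissible $\Omega$, every $f\in B_\Omega(Q)$, and every perturbation of level $\eps$.
\begin{itemize}
\item[(a)] In terms of $\Lambda=\Lambda(\Omega)$, with $c=1/2000$,
\begin{equation}\label{eq:mainA}
|f(x)-e(x)|\leq 8Q\exp\left(-c\min\left\{\Lambda,\ \Lambda^2/M\right\}\right).
\end{equation}
This remains true if the $x_k$ are arbitrary distinct points of $[-1,1]$.
\item[(b)] In terms of $\omega=\omega(\Omega)$ and $\theta=\theta(\Omega)$,
\begin{equation}\label{eq:mainB}
|f(x)-e(x)|\leq 2C_0\,Q\left(\frac{\eps}{Q}\right)^{\theta^2\omega^2}.
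\end{equation}
\end{itemize}
\end{theorem}

Part (b) is aimed at the oversampled case. It says that if the oracle keeps a fraction $\omega$ of the digits, then we keep a fraction $\omega^2$. Part (a) gives the same law, up to a constant, in every sampling regime. The next theorem shows that the square is necessary, and that linear schemes fall far short of it.

\begin{theorem}\label{thm:lower}
There are constants $c_x,C_x,t_x>0$, depending only on $x$, with the following property. For $0<t\leq t_x$ there is a finite family $\mathcal{F}_t$ of admissible domains such that, for all $N$, $\eps$, and $Q$,
\[
\omega(\Omega)\geq t,\qquad \Lambda(\Omega)\geq tM-2\qquad(\Omega\in\mathcal{F}_t),
\]
and the worst-case error over $\bigcup_{\Omega\in\mathcal{F}_t}B_\Omega(Q)$ is at least
\begin{itemize}
\item[(a)] $c_xQ\exp(-C_xt^2M)$ for every scheme;
\item[(b)] $c_xQ\,t\exp(-3e^{-c_x/\sqrt{t}}M)$ for every linear scheme.
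\end{itemize}
Both bounds persist if the functions and the data are required to be real on the real axis.
\end{theorem}

For example, take $t=(c_x/\log M)^2$ with $M$ large. On $\mathcal{F}_t$ every linear scheme then has an error of order at least $Q/\log^2M$, whereas~\eqref{eq:mainA} is at most $8Q\exp(-c'M/\log^4M)$.

The functions that force these lower bounds change with $N$ and $\eps$. For a fixed function much more is possible, and the natural setting is multisheeted. By a {\em surface} we mean a connected Riemann surface $\cR$ with a locally biholomorphic projection $\pi:\cR\to\C$ and a distinguished continuous lift of $[-1,x]$, which we identify with $[-1,x]$. We define $\omega(\cR)$ as before, using Brownian motion on $\cR$. Fix sequences with
\[
\eps_i\to0,\qquad N_i/\log(1/\eps_i)\to\infty .
\]
Given schemes $e_i$ for these parameters, let $E_i(f)$ be the supremum of $|f(x)-e_i(x)|$ over all perturbations of level $\eps_i$. The {\em exponent attained at $f$} is
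\[
\alpha(f)=\liminf_{i\to\infty}\frac{\log E_i(f)}{\log\eps_i}.
\]

\begin{theorem}\label{thm:fixed}
\begin{itemize}
\item[(a)] There is one sequence of schemes, depending only on $N_i$, $\eps_i$, and $x$, such that $\alpha(f)\geq\omega(\cR)$ for every surface $\cR$ and every function $f$ analytic on $\cR$, bounded or not.
\item[(b)] For every surface $\cR$ and every sequence of schemes, even one designed for $\cR$, we have $\alpha(f)\leq\omega(\cR)$ for all $f$ in a residual subset of the analytic functions on $\cR$, with the topology of locally uniform convergence.
\end{itemize}
\end{theorem}

Brownian motion does not hit a given discrete set, so poles off $[-1,x]$ do not affect the exponent. It is also recurrent on the plane and on compact Riemann surfaces. Hence the schemes in (a) have error at most $\eps^{1-o(1)}$ for every $f$ that is analytic along $[-1,x]$ and is either algebraic or meromorphic in $\C$. For $f(z)=1/(1+z^2)$ this holds at every $x>1$, while the ellipse bound of~\cite{DT} has an exponent below $1$ and stops at $x=\sqrt2$. Trefethen~\cite[Sec.~8]{Tre20} asked for meromorphic counterparts of the bounds for analytic functions (see also Miller~\cite{Mil}). Theorem~\ref{thm:fixed} supplies them at the level of exponents.

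\subsection{Discussion}

Let $t$ be small and suppose that there are enough samples. On a domain with $\omega=t$, the situation is as follows.
\begin{itemize}
\item {\em Known domain.} The exponent is $t$, and linear schemes attain it.
\item {\em Unknown domain, fixed function.} The exponent $t$ is still attained, but only after a delay that depends on $f$.
\item {\em Unknown domain, uniform guarantee.} The best exponent that can be guaranteed in terms of $t$ lies between $t^2$ and $C_xt^2$. For linear schemes it is at most $3e^{-c_x/\sqrt t}$.
\end{itemize}

The square arises because two explanations of the same data differ by a function that is analytic only in the intersection of their domains. Passing to the intersection can double a hyperbolic distance, and $\omega$ decays exponentially with that distance. Super-resolution has a parallel feature: an unknown support of size $k$ behaves like a known support of size $2k$~\cite{DN}. For exact Taylor data the doubling can be seen without any loss in the exponent. If the oracle error from $n$ coefficients is $r^n$, then the error without the oracle is of exact order $(2r/(1+r^2))^n$ (Proposition~\ref{prop:taylor}).

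The principle that pairs of classes govern adaptation, while linear methods see the convex hull, is due in statistics to Cai and Low~\cite{CL04,CL05}. Our selection rule is in the spirit of Lepski's~\cite{Lep}, and the rule behind Theorem~\ref{thm:fixed}(a) is a variant of identification by enumeration~\cite{Gold}. Our task is to evaluate these quantities for analytic continuation, where the classes are not nested. We know of no earlier minimax result for this problem over unknown, non-nested domains.

Some limits should be noted. Our proof needs symmetry: the half-planes $\{\Im z>-\eta\}$ and $\{\Im z<\eta\}$ have harmonic measures of order $\eta$, but that of their intersection is exponentially small in $1/\eta$. For real functions, symmetric domains arise naturally by Schwarz reflection. We have not optimized the constants, we do not prove a matching upper bound for linear schemes, and we do not analyze Pad\'e or AAA approximation. The three upper bounds use three different schemes, and we estimate the cost only for a variant of the one in~\eqref{eq:mainB}.

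\subsection{Auxiliary results of independent interest}

Write $\Omega_1\wedge\Omega_2$ for the component of $\Omega_1\cap\Omega_2$ that contains $[-1,x]$. It is admissible when $\Omega_1$ and $\Omega_2$ are. Three results may be useful elsewhere.
\begin{itemize}
\item Theorem~\ref{thm:omega}: the correlation inequality $\omega(\Omega_1\wedge\Omega_2)\geq\omega(\Omega_1)\,\omega(\Omega_2)$.
\item Theorem~\ref{thm:Lambda}: an analogue for the oracle error, valid for arbitrary real nodes and every perturbation level.
\item Theorem~\ref{thm:algorithm}: the power $2+\kappa$ in place of $2$ is attained by solving a number of semidefinite programs that is polynomial in $L$.
\end{itemize}

\subsection{Notation and background material}\label{sec:background}

Let $\Sigma=\{w:|\Im w|<\pi/2\}$. For admissible $\Omega$, let $\phi_\Omega:\Omega\to\Sigma$ be the conformal map with $\phi_\Omega(x)=0$ and $\phi_\Omega'(x)>0$. It commutes with conjugation. Hence it maps the interval $\Omega\cap\mathbb{R}$ increasingly onto $\mathbb{R}$, and the upper half of $\Omega$ onto the upper half of $\Sigma$. The map $\Phi_\Omega=\tanh(\phi_\Omega/2)$ takes $\Omega$ onto the unit disk $\D$.

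We write $\lambda_\Omega$ for the density of the hyperbolic metric of curvature $-1$, $d_\Omega$ for the hyperbolic distance, and $g_\Omega$ for the Green function. At real points,
\[
\lambda_\Omega=\phi_\Omega',\qquad d_\Omega(a,a')=|\phi_\Omega(a)-\phi_\Omega(a')|,\qquad g_\Omega(a,a')=\gamma(d_\Omega(a,a')),
\]
where
\[
\gamma(t)=\log\coth(t/2)=\sum_{k\ \mathrm{odd}}\frac2k\,e^{-kt}.
\]
Shrinking $\Omega$ increases $\lambda_\Omega$ and decreases $g_\Omega$. Since $e^t\gamma(t)$ is decreasing and $\gamma'=-1/\sinh$, we have
\begin{equation}\label{eq:gamma}
2e^{-t}\leq\gamma(t)\leq\log\Big(1+\frac2t\Big),\qquad
\gamma(t)\leq3e^{-t}\ \ (t\geq\tfrac15),\qquad
-\frac{\gamma'(t)}{\gamma(t)}\leq1+\frac1{2t}.
\end{equation}
We use Koebe's estimates~\cite{Pom} in the following form. If $\delta_\Omega(z)=\dist(z,\partial\Omega)$ and $\psi$ is univalent in $\D$, then
\begin{equation}\label{eq:koebe}
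\frac1{2\delta_\Omega}\leq\lambda_\Omega\leq\frac2{\delta_\Omega},\qquad
\left|\frac{w\psi'(w)}{\psi(w)-\psi(0)}\right|\leq\frac{1+|w|}{1-|w|}.
\end{equation}
Integrating the first inequality gives
\begin{equation}\label{eq:koebe2}
d_\Omega(z,z')\geq\tfrac12\log\big(1+|z-z'|/\delta_\Omega(z)\big).
\end{equation}

On a surface $\cR$, let $u_\cR(z)$ be the probability that Brownian motion from $z$ hits $[-1,1]$, so that $\omega(\cR)=u_\cR(x)$. The following facts are standard~\cite{Doob}. The function $u_\cR$ is continuous, and it is the least nonnegative superharmonic function that is at least $1$ on $[-1,1]$. If subsurfaces $U$ increase to $\cR$, then $\omega(U)$ increases to $\omega(\cR)$. On an admissible domain, $u_\Omega$ is the Green potential of a positive measure on $[-1,1]$. Minimality gives the two-constants theorem: for analytic $h$,
\begin{equation}\label{eq:twoconst}
|h|\leq1\text{ on }\cR,\quad |h|\leq\tau\text{ on }[-1,1]\qquad\Longrightarrow\qquad|h(x)|\leq\tau^{\omega(\cR)}.
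\end{equation}
We also quote two theorems.

\begin{proposition}[Coppersmith--Rivlin~\cite{CR}]\label{prop:CR}
There are absolute constants $A$ and $B$ such that a polynomial of degree at most $k\leq m$, bounded by $1$ at $m+1$ equally spaced real points, is bounded by $Ae^{Bk^2/m}$ on the interval that they span.
\end{proposition}

\begin{proposition}[Lelong--Bremermann; see~\cite{AZ}]\label{prop:LB}
A continuous subharmonic function on a noncompact Riemann surface is a locally uniform limit of functions $p^{-1}\max_j\log|F_j|$, where $p$ is a positive integer and the $F_j$ are finitely many analytic functions on the surface.
\end{proposition}

\subsection{Structure of the paper}

Section~\ref{sec:known} estimates the oracle error, and Section~\ref{sec:intersection} shows how it behaves under intersection. We prove Theorem~\ref{thm:main} in Section~\ref{sec:upper}, Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, and Theorem~\ref{thm:fixed} in Section~\ref{sec:fixed}. Section~\ref{sec:algorithm} reduces the search over domains to a finite computation.

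\section{How good is extrapolation when the domain is known?}\label{sec:known}

We need two estimates. The first applies to arbitrary distinct nodes in $[-1,1]$. It uses Blaschke products with zeros at Fekete-type points, a familiar device in optimal recovery (compare~\cite{FM,TT}). Call a set $S$ of nodes {\em sparse for $\Omega$} if
\[
\sum_{a'\in S\setminus\{a\}}g_\Omega(a,a')\leq L\qquad\text{for every }a\in S,
\]
and put $G_\Omega(S)=\sum_{a\in S}g_\Omega(a,x)$. A set that is sparse for $\Omega$ is sparse for every admissible subdomain.

\begin{lemma}\label{lem:sparse}
Let $\Omega$ be admissible.
\begin{itemize}
\item[(a)] Some nonempty sparse set $S$ has $G_\Omega(S)\geq\Lambda(\Omega)$.
\item[(b)] Every sparse set $S$ satisfies $e^{-\Lambda(\Omega)}\leq e^{-L}+3e^{-G_\Omega(S)/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Transplant to $\D$ by $\Phi_\Omega$, so that $x$ becomes $0$ and the nodes lie in $(-1,0)$. Let $B_S(z)=\prod_{a\in S}(z-a)/(1-az)$, so that $|B_S(0)|=e^{-G_\Omega(S)}$.

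(a) Choose $S$ to maximize $L|S|-\sum g_\Omega(a,a')$, where the sum is over unordered pairs of distinct points of $S$. This set is nonempty because $L>0$. Deleting a point does not increase the objective, so $S$ is sparse. Adding a point does not increase it either, so $|B_S|\leq e^{-L}$ at every node. Thus $B_S$ competes in~\eqref{eq:Lambda}.

(b) Write $G=G_\Omega(S)$ and $g_a=-\log|a|$, and let $h$ compete in~\eqref{eq:Lambda}. If some $g_a>G/2$, the Schwarz--Pick lemma gives $|h(0)|\leq|h(a)|+|a|\leq e^{-L}+e^{-G/2}$. Otherwise, apply the residue theorem on $|z|=r$ with $r$ close to $1$:
\[
\frac1{2\pi i}\oint\frac{h(z)\,dz}{zB_S(z)}=\frac{h(0)}{B_S(0)}+\sum_{a\in S}\frac{h(a)}{aB_S'(a)}.
\]
Letting $r\to1$ shows that the left side has modulus at most $1$. Sparsity means that $(1-a^2)|B_S'(a)|\geq e^{-L}$, so the term with index $a$ has modulus at most $(1-a^2)/|a|=2\sinh g_a$. Since $\sum g_a=G$ and each $g_a\leq G/2$, convexity gives $\sum2\sinh g_a\leq4\sinh(G/2)$. Hence $|h(0)|\leq e^{-G}(1+2e^{G/2})\leq3e^{-G/2}$.
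\end{proof}

The second estimate uses equal spacing and has the sharp exponent.

\begin{lemma}\label{lem:oversampled}
There are absolute constants $b$ and $C_0\geq e$ with the following property. Let $\cR$ be a surface containing the open $R$-neighborhood of $[-1,1]$, where $0<R\leq1$. If $h$ is analytic on $\cR$, $|h|\leq1$, and $|h(x_k)|\leq e^{-L}$ for all $k$, then
\[
|h(x)|\leq C_0\,e^{-\theta\,\omega(\cR)L},\qquad\theta=\max\{0,1-bL/(NR)\}.
\]
\end{lemma}

\begin{proof}
Take $b=\max\{24,48B\}$ and $C_0=\max\{e,2A\}$. We may assume that $L\geq1$ and $\theta>0$, since the claim is otherwise trivial. Put $k=\lceil L\rceil$ and $m=\lfloor NR/6\rfloor$, so that $k\leq2L\leq NR/12\leq m\leq N$.

Each $s\in[-1,1]$ lies in an interval $J$ spanned by $m+1$ consecutive nodes, and $J$ has length at most $R/3$. Let $p$ be the Taylor polynomial of $h$ at $s$ of degree $k$. Cauchy's estimates give $|h-p|\leq3^{-k}\leq e^{-L}$ on $J$, so $|p|\leq2e^{-L}$ at the nodes in $J$. By Proposition~\ref{prop:CR},
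\[
|h(s)|=|p(s)|\leq2A\exp\big(-L+48BL^2/(NR)\big)\leq C_0e^{-\theta L}.
\]
Now apply~\eqref{eq:twoconst}.
\end{proof}

\section{How bad is the intersection of two domains?}\label{sec:intersection}

In this section $\Omega_1$ and $\Omega_2$ are admissible and $\Omega_0=\Omega_1\wedge\Omega_2$. We abbreviate $\lambda_{\Omega_i}$ to $\lambda_i$, and similarly for other quantities.

Our starting point is known. It is a form of the subadditivity of logarithmic capacity for intersecting continua, which goes back to Schiffer~\cite{Sch}. He and Tang~\cite{HT} state it for the hyperbolic metric, without assuming symmetry. The symmetric case has a short proof, which we include.

\begin{lemma}\label{lem:subadd}
On $[-1,x]$ we have $\max\{\lambda_1,\lambda_2\}\leq\lambda_0\leq\lambda_1+\lambda_2$.
\end{lemma}

\begin{proof}
The first inequality is monotonicity. For the second, replace $\Omega_i$ by $\Phi_i^{-1}(r\D)$ for $i=1,2$. This can only increase $\lambda_0$, and the new $\lambda_1,\lambda_2$ tend to the old ones as $r\to1$. So we may assume that $\Omega_1$ and $\Omega_2$ are bounded by analytic Jordan curves.

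The function $v=\Im(\phi_0-\phi_1-\phi_2)$ is bounded and harmonic in the upper half of $\Omega_0$, where $0<\Im\phi_i<\pi/2$ for $i=0,1,2$. A nonreal boundary point lies on $\partial\Omega_1$ or $\partial\Omega_2$. There $\Im\phi_1$ or $\Im\phi_2$ tends to $\pi/2$, so $\limsup v\leq0$. All but two of the real boundary points lie in $\Omega_0$, and there $v=0$. The maximum principle for bounded functions allows finitely many exceptional points, so $v\leq0$. Therefore the upward derivative of $v$ on $[-1,x]$, which equals $\lambda_0-\lambda_1-\lambda_2$, is nonpositive.
\end{proof}

To pass to harmonic measure, let $u_\ell(d)$ be the probability that Brownian motion in $\Sigma$, started at $d\geq0$, hits $[-\ell,0]$. It increases with $\ell$, and by conformal invariance
\begin{equation}\label{eq:omegau}
\omega(\Omega)=u_\ell(d),\qquad\ell=d_\Omega(-1,1),\quad d=d_\Omega(1,x).
\end{equation}

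\begin{lemma}\label{lem:u}
The function $u_\ell$ is decreasing. For $d,d',\kappa\geq0$,
\[
u_\ell(d+d')\geq u_\ell(d)u_\ell(d'),\qquad u_\ell((1+\kappa)d)\geq u_\ell(d)^{1+\kappa},\qquad u_\ell(d)\leq e^{-d}.
\]
If $\ell\geq2$, then also $u_\ell(d)\geq e^{-d}/3$.
\end{lemma}

\begin{proof}
There is a positive measure $\mu$ on $[-\ell,0]$ with
\[
u_\ell(d)=\int\gamma(d-s)\,d\mu(s)=\sum_{k\ \mathrm{odd}}c_ke^{-kd},\qquad c_k\geq0,
\]
and $\sum c_k=u_\ell(0)=1$. Thus $u_\ell(d)=\mathbb{E}[e^{-Kd}]$ for a random variable $K\geq1$. This gives monotonicity and the third inequality. The first holds because two decreasing functions of $K$ are positively correlated, and the second is Jensen's inequality.

The Green potential of Lebesgue measure on $[-2,0]$ is at most $2\int_0^\infty\gamma=\pi^2/2$ on that segment. By the maximum principle,
\[
u_2(d)\geq\frac2{\pi^2}\int_0^2\gamma(d+s)\,ds\geq\frac{4(1-e^{-2})}{\pi^2}\,e^{-d}\geq\frac{e^{-d}}3.\qedhere
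\]
\end{proof}

\begin{theorem}\label{thm:omega}
$\omega(\Omega_1\wedge\Omega_2)\geq\omega(\Omega_1)\,\omega(\Omega_2)$.
\end{theorem}

\begin{proof}
Let $\ell_i$ and $d_i$ be the lengths in~\eqref{eq:omegau}. Lemma~\ref{lem:subadd} gives $\ell_0\geq\max\{\ell_1,\ell_2\}$ and $d_0\leq d_1+d_2$. By Lemma~\ref{lem:u},
\[
u_{\ell_0}(d_0)\geq u_{\ell_0}(d_1+d_2)\geq u_{\ell_0}(d_1)u_{\ell_0}(d_2)\geq u_{\ell_1}(d_1)u_{\ell_2}(d_2).\qedhere
\]
\end{proof}

Without oversampling, harmonic measure no longer describes the error, and the two domains may rely on different nodes. The next proof handles this by using the fact that all nodes lie on one side of $x$, so that both domains rank them in the same order.

\begin{theorem}\label{thm:Lambda}
For any $N+1$ distinct nodes in $[-1,1]$, and with $\Lambda=\min\{\Lambda(\Omega_1),\Lambda(\Omega_2)\}$,
\[
e^{-\Lambda(\Omega_1\wedge\Omega_2)}\leq4\exp\left(-\tfrac1{2000}\min\{\Lambda,\ \Lambda^2/M\}\right).
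\]
\end{theorem}

\begin{proof}
For $a\in[-1,x)$ and $i=0,1,2$ write
\[
d_i(a)=d_{\Omega_i}(a,x),\qquad p_i(a)=e^{-d_i(a)},\qquad g_i(a)=\gamma(d_i(a)).
\]
By Lemma~\ref{lem:subadd} and~\eqref{eq:gamma}, we have $g_0\geq\gamma(d_1+d_2)\geq2p_1p_2$. For $i=1,2$ let $S_i$ be the set given by Lemma~\ref{lem:sparse}(a) for $\Omega_i$, and put
\[
G_i=\sum_{S_i}g_i\geq\Lambda,\qquad P_i=\sum_{S_i}p_i,\qquad H=\sum_{S_1}g_0+\sum_{S_2}g_0.
\]
Both sets are sparse for $\Omega_0$, and one of them contributes at least half of $H$. Lemma~\ref{lem:sparse}(b) therefore gives $e^{-\Lambda(\Omega_0)}\leq e^{-L}+3e^{-H/4}$. Label the domains so that $\delta:=\delta_1(x)\geq\delta_2(x)$. Since $\Lambda\leq L$, it is enough to prove that
\begin{equation}\label{eq:H}
H\geq\tfrac1{432}\min\{G_2,\ G_1G_2/M\}.
\end{equation}

{\em Step 1: tails of a sparse set.} For $i=1,2$ and $a\in[-1,x)$,
\begin{equation}\label{eq:tail}
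\sum_{s\in S_i,\ s\leq a}p_i(s)\leq M\,p_i(a).
\end{equation}
Indeed, suppose that the sum is not empty and let $a^*$ be its largest point. Hyperbolic distances add along the real axis, so the sum equals $p_i(a^*)\sum_{s\leq a^*}e^{-d_{\Omega_i}(s,a^*)}$. The last sum is at most $N+1$. By sparsity and~\eqref{eq:gamma} it is also at most $1+L/2$. Since $p_i(a^*)\leq p_i(a)$, this proves~\eqref{eq:tail}.

Now expand $P_1P_2$ as a sum over $S_1\times S_2$, and split it according to which of the two points lies farther to the right. By~\eqref{eq:tail},
\begin{equation}\label{eq:PP}
P_1P_2\leq M\sum_{S_1}p_1p_2+M\sum_{S_2}p_1p_2\leq MH/2.
\end{equation}

{\em Step 2: near and far points.} Put $z=x-\delta/2$. Call a node $a$ {\em far} if $a\leq z$, and {\em near} otherwise. For far $a$, \eqref{eq:koebe2} gives $d_i(a)\geq\frac12\log\frac32>\frac15$, so
\begin{equation}\label{eq:far}
g_i(a)\leq3p_i(a),\qquad i=1,2.
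\end{equation}
For near $a$, \eqref{eq:koebe} gives $\lambda_1\leq4/\delta$ and $\lambda_1,\lambda_2\geq1/(3\delta)$ on $[a,x]$. Hence $d_1(a)\leq\min\{2,12d_2(a)\}$. Integrating the last inequality in~\eqref{eq:gamma} from $d_2(a)$ to $d_1(a)+d_2(a)$, we find
\begin{equation}\label{eq:near}
g_2(a)\leq e^2\sqrt{13}\;\gamma\big(d_1(a)+d_2(a)\big)\leq27g_0(a).
\end{equation}

{\em Step 3: three cases.} If near points contribute at least half of $G_2$, then $H\geq G_2/54$ by~\eqref{eq:near}, and we are done. So assume that far points contribute more than half of $G_2$. Then $z\geq-1$, and~\eqref{eq:far} and~\eqref{eq:tail} give
\begin{equation}\label{eq:G2}
G_2\leq6P_2,\qquad G_2\leq6M\,p_2(z).
\end{equation}
If far points also contribute at least half of $G_1$, then $G_1\leq6P_1$, and~\eqref{eq:PP} gives $H\geq G_1G_2/(18M)$.

In the remaining case near points contribute at least half of $G_1$. For such a point $a$ put $q=\delta/(2(x-a))\geq1$. Then $d_1(a)\geq1/(6q)$, so $g_1(a)\leq\log(13q)$ by~\eqref{eq:gamma}. The last estimate in~\eqref{eq:koebe}, applied to $\psi=\Phi_2^{-1}$, says that $g_2'(s)\geq p_2(s)/(x-s)$ for $s\in[-1,x)$. Integrating from $z$ to $a$ yields
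\[
g_2(a)\geq g_2(z)+p_2(z)\log q\geq p_2(z)(2+\log q).
\]
Since $\log13<2.6$, it follows from~\eqref{eq:near} that $p_2(z)g_1(a)\leq1.3\,g_2(a)\leq36g_0(a)$. Summing over the near points of $S_1$ and using~\eqref{eq:G2},
\[
H\geq\frac{p_2(z)G_1}{72}\geq\frac{G_1G_2}{432M}.
\]
This proves~\eqref{eq:H}.
\end{proof}

\section{Stable extrapolation without knowing the domain}\label{sec:upper}

Call a pair $(\widetilde\Omega,\widetilde f)$ {\em consistent} with the data if $\widetilde\Omega$ is admissible, $\widetilde f\in B_{\widetilde\Omega}(Q)$, and $|\widetilde f(x_k)-y_k|\leq\eps$ for all $k$. Let $\sigma\geq0$ be a bounded function on the admissible domains, which we call a {\em score}. Choose consistent pairs $(\Omega_j,f_j)$ such that $\sigma(\Omega_j)$ tends to its supremum over all consistent pairs. Since $|f_j(x)|\leq Q$, we may pass to a subsequence and define
\begin{equation}\label{eq:e}
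e(x)=\lim_{j\to\infty}f_j(x).
\end{equation}
If no pair is consistent, which does not happen for valid data, set $e(x)=0$.

\begin{lemma}\label{lem:select}
Suppose that $\Psi$ is continuous and that
\[
e^{-\Lambda(\Omega_1\wedge\Omega_2)}\leq\Psi\big(\min\{\sigma(\Omega_1),\sigma(\Omega_2)\}\big)
\]
for all admissible $\Omega_1,\Omega_2$. Then~\eqref{eq:e} satisfies $|f(x)-e(x)|\leq2Q\,\Psi(\sigma(\Omega))$ for every admissible $\Omega$ and every $f\in B_\Omega(Q)$.
\end{lemma}

\begin{proof}
The function $(f-f_j)/(2Q)$ competes in~\eqref{eq:Lambda} for $\Omega\wedge\Omega_j$. Hence
\[
|f(x)-f_j(x)|\leq2Q\,\Psi\big(\min\{\sigma(\Omega),\sigma(\Omega_j)\}\big).
\]
The pair $(\Omega,f)$ is itself consistent, so the minimum tends to $\sigma(\Omega)$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. For part (a), take $\sigma=\Lambda$ and apply Theorem~\ref{thm:Lambda}.

For part (b), take $\sigma=\theta\omega$. The domain $\Omega_0=\Omega_1\wedge\Omega_2$ has $R(\Omega_0)=\min_iR(\Omega_i)$, so $\theta(\Omega_0)=\min_i\theta(\Omega_i)\geq\theta(\Omega_1)\theta(\Omega_2)$. By Lemma~\ref{lem:oversampled} and Theorem~\ref{thm:omega},
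\[
e^{-\Lambda(\Omega_0)}\leq C_0\exp\big(-\sigma(\Omega_1)\sigma(\Omega_2)L\big).
\]
Thus Lemma~\ref{lem:select} applies with $\Psi(s)=C_0e^{-s^2L}$, and Theorem~\ref{thm:main} is proved.

If the search is restricted to a nested family, such as the Bernstein ellipses, then $\Omega_0$ is one of the two domains and no square appears. The loss comes from not knowing the shape of the domain.

\section{Minimax rates when the domain is unknown}\label{sec:lower}

We use domains with one narrow passage whose position is unknown. A general scheme must pay for two such passages, and a linear scheme must pay for all possible positions at once. In this section $c_x$ and $C_x$ denote positive constants that depend only on $x$ and may change from line to line.

\subsection{Domains with one bottleneck}

For $a\in[1,x]$ and $0<\eta<1$ let
\[
\Omega(a,\eta)=\Sigma\setminus\{a+iv:\ |v|\geq\eta\}.
\]
The map $w\mapsto a+\eta\sinh w$ takes $\Sigma$ onto the plane with these two slits removed. Since $\lambda_\Sigma=1$ on $\mathbb{R}$, Lemma~\ref{lem:subadd} gives, for $s\in[-1,x]$,
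\begin{equation}\label{eq:slit}
\frac1{\sqrt{\eta^2+(s-a)^2}}\leq\lambda_{\Omega(a,\eta)}(s)\leq1+\frac1{\sqrt{\eta^2+(s-a)^2}}.
\end{equation}
The hyperbolic length of $[-1,x]$ is therefore at most $2\log(1/\eta)+C_x$. Given a small $t$, we take $\eta$ to be $\sqrt t$ times a constant depending on $x$, chosen so that
\begin{equation}\label{eq:11t}
\exp\big(-d_{\Omega(a,\eta)}(-1,x)\big)\geq11t\qquad\text{for all }a\in[1,x].
\end{equation}

\begin{lemma}\label{lem:bottleneck}
With this choice, $\Omega=\Omega(a,\eta)$ satisfies $\omega(\Omega)\geq t$ and $\Lambda(\Omega)\geq tM-2$.
\end{lemma}

\begin{proof}
Since $\Omega\subset\Sigma$, we have $d_\Omega(-1,1)\geq2$. The first claim then follows from~\eqref{eq:11t} and Lemma~\ref{lem:u}.

For the second, put $m=\max\{1,\lfloor(M-1)/5\rfloor\}$, so that $M/11\leq m\leq N$. Let $S$ consist of $m$ nodes whose consecutive indices differ by $\lfloor N/m\rfloor$. Their spacing is at least $1/m$. If $m=1$, then $S$ is trivially sparse. Otherwise, use $g_\Omega(s,s')\leq\gamma(|s-s'|)\leq\log(4/|s-s'|)$ to obtain, for $s\in S$,
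\[
\sum_{s'\in S\setminus\{s\}}g_\Omega(s,s')\leq2\sum_{j=1}^m\log\frac{4m}j\leq2m\log(4e)\leq5m\leq L.
\]
So $S$ is sparse in both cases. By~\eqref{eq:gamma} and~\eqref{eq:11t}, $G_\Omega(S)\geq22tm\geq2tM$. Lemma~\ref{lem:sparse}(b) gives $e^{-\Lambda(\Omega)}\leq e^{1-M}+3e^{-tM}\leq6e^{-tM}$.
\end{proof}

The next lemma is a bounded version of Aronszajn's separation of singularities~\cite{Aro}, proved by the usual $\bar\partial$ argument. We call $h$ {\em real} if $h(\bar z)=\overline{h(z)}$.

\begin{lemma}\label{lem:split}
Let $a_1<\dots<a_m$ be points of $[1,x]$ with constant spacing $s$, and let $\Omega_*=\bigcap_j\Omega(a_j,\eta)$. Every real $h\in B_{\Omega_*}(1)$ is a sum of real functions $f_j\in B_{\Omega(a_j,\eta)}(K)$, $1\leq j\leq m$, where $K=1+3/\sqrt s$.
\end{lemma}

\begin{proof}
Take a smooth partition of unity $\chi_1,\dots,\chi_m$ on $\mathbb{R}$ such that $\chi_j=1$ near $a_j$, $|\chi_j'|\leq2/s$, and $\chi_j'=0$ outside $[a_j-s,a_j+s]$. Regard $\chi_j$ as a function of $\Re z$. Let $q_j=h\chi_j'/2$ on $\Omega_*$ and $q_j=0$ elsewhere, and set
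\[
T_j(z)=\frac1\pi\int_\C\frac{q_j(\zeta)}{z-\zeta}\,dA(\zeta),\qquad f_j=\chi_jh-T_j.
\]
The product $\chi_jh$ vanishes near the slits at $a_i$ for $i\neq j$, so it extends smoothly across them. Since $\bar\partial T_j=q_j=\bar\partial(\chi_jh)$, the function $f_j$ is analytic in $\Omega(a_j,\eta)$, and it is real. Also $\sum q_j=0$, so $\sum f_j=h$.

The integral of $1/|z-\zeta|$ over a set of given area is largest for a disk centered at $z$. As $|q_j|\leq1/s$ and $q_j$ vanishes outside a set of area $2\pi s$, we get $|T_j|\leq2\sqrt{2s}/s\leq3/\sqrt s$.
\end{proof}

\subsection{Lower bounds for nonlinear and linear schemes}

We now prove Theorem~\ref{thm:lower}. Let $\Omega_*$ be as in Lemma~\ref{lem:split}, and suppose that $d=d_{\Omega_*}(1,x)\geq\frac15$. There is a real $h\in B_{\Omega_*}(1)$ with
\begin{equation}\label{eq:hidden}
|h(x_k)|\leq e^{-L}\ \text{ for all }k,\qquad|h(x)|\geq\exp(-3Me^{-d}).
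\end{equation}
If $L\leq N$, take $h=\exp(-Le^{\phi(1)-\phi})$ with $\phi=\phi_{\Omega_*}$. This is bounded by $1$ because $\Re e^{-w}>0$ in $\Sigma$. If $L>N$, take the Blaschke product in $\Phi_{\Omega_*}$ that vanishes at all $N+1=M$ nodes, and use~\eqref{eq:gamma}.

Split $h$ by Lemma~\ref{lem:split} and put $F_j=Qf_j/K$. Then $F_j\in B_{\Omega(a_j,\eta)}(Q)$, and $\sum F_j=Qh/K$ has modulus at most $\eps$ at every node. Write $\Delta=x-1$.

{\em Arbitrary schemes.} Take $m=2$, $a_1=1+\Delta/3$, and $a_2=1+2\Delta/3$. Integrating the lower bound in~\eqref{eq:slit} over the two intervals of length $\Delta/3$ centered at $a_1$ and $a_2$ gives
\[
d\geq4\arsinh\frac{\Delta}{6\eta}\geq4\log\frac\Delta{3\eta},\qquad\text{so}\qquad e^{-d}\leq C_xt^2.
\]
The vector $y_k=F_1(x_k)$ is valid data for both $F_1$ and $-F_2$. For one of these two functions the error is at least
\[
\frac{|F_1(x)+F_2(x)|}2=\frac{Q|h(x)|}{2K}\geq c_xQ\exp(-C_xt^2M).
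\]

{\em Linear schemes.} Take $m=\lceil\Delta/\eta\rceil+1$ equally spaced points from $a_1=1$ to $a_m=x$. For small $t$ their spacing lies in $[\eta/2,\eta]$. By~\eqref{eq:slit}, $\lambda_{\Omega_*}\geq1/(2\eta)$ on $[1,x]$, so $d\geq c_x/\sqrt t$.

Let $E$ be the worst-case error of a linear scheme, and let $e[F]$ denote its output on the exact samples of $F$. Then $|F_j(x)-e[F_j]|\leq E$ for each $j$. The samples of $\sum F_j$ are valid data for the zero function, so $|e[\sum F_j]|\leq E$. By linearity, $Q|h(x)|/K\leq(m+1)E$. Since $K(m+1)\leq C_x\eta^{-3/2}\leq C_x/t$, we conclude from~\eqref{eq:hidden} that
\[
E\geq c_xQ\,t\exp\big(-3e^{-c_x/\sqrt t}M\big).
\]

Let $\mathcal{F}_t$ consist of the domains $\Omega(a_j,\eta)$ used in the two cases. Together with Lemma~\ref{lem:bottleneck}, this proves Theorem~\ref{thm:lower}.

\subsection{The exact rate for Taylor data}

Suppose now that the data are the first $n$ Taylor coefficients of $f$ at $0$, given exactly. If $\Omega$ is known and $r=\tanh(d_\Omega(0,x)/2)$, then the optimal rate is $r^n$, and it is attained by conformal mapping~\cite{CD}.

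\begin{proposition}\label{prop:taylor}
Let $d>0$ and $r=\tanh(d/2)$. Consider all symmetric, simply connected domains $\Omega\subsetneq\C$ that contain $[0,x]$ and satisfy $d_\Omega(0,x)\leq d$. The minimax error $E_n$ over the union of the classes $B_\Omega(Q)$ satisfies
\[
c\,Q\left(\frac{2r}{1+r^2}\right)^n\leq E_n\leq2Q\left(\frac{2r}{1+r^2}\right)^n,
\]
where $c>0$ depends only on $x$ and $d$.
\end{proposition}

\begin{proof}
Note that $2r/(1+r^2)=\tanh d$. For the upper bound, return $\widetilde f(x)$ for any $\widetilde f$ in the union that has the given coefficients. The difference $f-\widetilde f$ has a zero of order $n$ at $0$. By Lemma~\ref{lem:subadd}, with $[0,x]$ in place of $[-1,x]$, it is bounded by $2Q$ on a domain in which the distance from $0$ to $x$ is at most $2d$. Schwarz's lemma gives the bound.

For the lower bound, take $\Omega_1=\C\setminus[a_+,\infty)$ and $\Omega_2=\C\setminus(-\infty,a_-]$ with $a_-<0<x<a_+$. Up to additive constants,
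\[
\phi_1=-\tfrac12\log(a_+-z),\qquad\phi_2=\tfrac12\log(z-a_-),\qquad\phi_0=\phi_1+\phi_2 .
\]
Choose $a_\pm$ so that the distance from $0$ to $x$ is $d$ in each domain. It is then exactly $2d$ in their intersection. On the intersection let
\[
h(z)=\tanh^n\Big(\frac{\phi_0(z)-\phi_0(0)}2\Big)\,\big(\sqrt{z-a_-}+\sqrt{a_+-z}\,\big)^{-4}.
\]
The two principal square roots make an acute angle, so $|h(z)|\leq(|z-a_-|+|z-a_+|)^{-2}$.

Repeat the proof of Lemma~\ref{lem:split} with a fixed cutoff $\chi(\Re z)$ that is $0$ near $(-\infty,a_-]$ and $1$ near $[a_+,\infty)$. The function $h\chi'$ is bounded and integrable, uniformly in $n$, so its Cauchy transform is uniformly bounded. Hence $h=f_1+f_2$ with $f_i\in B_{\Omega_i}(K)$ and $K$ independent of $n$. The functions $Qf_1/K$ and $-Qf_2/K$ have the same data, and their values at $x$ differ by a fixed positive multiple of $Q\tanh^nd$.
\end{proof}

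\section{Extrapolating a fixed function}\label{sec:fixed}

We now prove Theorem~\ref{thm:fixed}. The idea for part (a) is that any single false hypothesis about $f$ is eventually refuted by the data, and that countably many hypotheses suffice.

\subsection{One scheme for all surfaces}

A {\em rational disk} in a surface is an open set that $\pi$ maps biholomorphically onto a disk with rational radius and center in $\mathbb{Q}+i\mathbb{Q}$. Call a surface {\em finite} if it is a finite union of rational disks. Every surface is an increasing union of relatively compact finite subsurfaces containing $[-1,x]$.

There are only countably many finite surfaces, up to isomorphism. Indeed, if two rational disks meet, then the two branches of $\pi^{-1}$ agree on the whole intersection of the projected disks, because that intersection is connected. A finite surface is therefore determined by the projected disks, the list of pairs that meet, and the index of one disk containing the lift of $0$.

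Enumerate the pairs $(U,q)$, where $U$ is a finite surface and $q$ is a positive integer. For the $j$th pair, let $K_j$ be the set of restrictions to $[-1,x]$ of functions analytic on $U$ and bounded by $q$. By Montel's theorem, $K_j$ is compact in $C[-1,x]$. Given data $y$, define the compact sets
\[
V_j=\big\{\widetilde f(x):\ \widetilde f\in K_j,\ |\widetilde f(x_k)-y_k|\leq\eps\text{ for all }k\big\}.
\]
Put $W_0=\C$. Let $W_j=W_{j-1}\cap V_j$ if this set is nonempty, and let $W_j=W_{j-1}$ otherwise. The sets $W_j$ are nested and nonempty, and each is either $\C$ or compact. We take $e(x)$ to be any point of their intersection.

Let $f$ be analytic on $\cR$. Let $U\subset\cR$ be a relatively compact finite subsurface, let $q\geq\sup_U|f|$ be an integer, and let $j$ be the index of $(U,q)$. Consider an index $l\leq j$.
\begin{itemize}
\item If $f\in K_l$, then $f(x)\in V_l$ for all valid data.
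\item If $f\notin K_l$, then by the identity theorem no member of $K_l$ agrees with $f$ on $[-1,1]$. By compactness, $K_l$ has positive distance from $f$ in $C[-1,1]$. Since $K_l$ is equicontinuous, $N_i\to\infty$, and $\eps_i\to0$, the set $V_l$ is empty for all valid data once $i$ is large.
\end{itemize}
For large $i$, induction now shows that $f(x)\in W_l$ for all $l\leq j$, and hence that $e_i(x)\in W_j\subset V_j$. So $e_i(x)=\widetilde f(x)$ for some $\widetilde f$ that is bounded by $q$ on $U$ and fits the data. Apply Lemma~\ref{lem:oversampled} on $U$ to $(f-\widetilde f)/(2q)$, with $L=\log(q/\eps_i)$. Since $N_i/L\to\infty$,
\[
E_i(f)\leq2qC_0\,(\eps_i/q)^{(1-o(1))\,\omega(U)}.
\]
Thus $\alpha(f)\geq\omega(U)$. Letting $U$ increase to $\cR$ proves part (a).

\subsection{Optimality on each surface}

Fix $\cR$, a sequence of schemes, and a number $\beta>\omega=\omega(\cR)$. Let $A_j$ be the set of analytic functions $f$ on $\cR$ such that $|f(x)-e_i(x)|\leq\eps_i^\beta$ for all $i\geq j$ and all data with $\max_k|y_k-f(x_k)|<\eps_i$. Because the last inequality is strict, $A_j$ is closed. We show that it has empty interior.

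Suppose not. Then there are a function $f_0$, a compact set $K\supset[-1,x]$, and $0<\tau<1$ such that $f_0+h\in A_j$ whenever $h$ is analytic on $\cR$ and $|h|\leq\tau$ on $K$. If also $|h|<\eps_i$ on $[-1,1]$, then the exact samples of $f_0$ serve as data for both $f_0$ and $f_0+h$. Therefore
\begin{equation}\label{eq:baire}
|h(x)|\leq2\eps_i^\beta\qquad(i\geq j).
\end{equation}
Choose $\kappa>0$ with $\omega+2\kappa<\beta$. The surface $\cR$ is noncompact, since $\pi$ is a nonconstant analytic function on it. Apply Proposition~\ref{prop:LB} to $-u_\cR$, keep the function that attains the maximum at $x$, and multiply it by a constant. This gives an integer $p$ and an analytic function $F$ with
\[
|F|\leq e^{-pu_\cR}\ \text{ on }K,\qquad|F(x)|\geq e^{-p(\omega+2\kappa)}.
\]
Let $h=\tau F^m$ with $m=\lceil p^{-1}\log(1/\eps_i)\rceil$. Then $|h|\leq\tau$ on $K$ and $|h|<\eps_i$ on $[-1,1]$. But $|h(x)|\geq c\,\eps_i^{\omega+2\kappa}$ with $c>0$ independent of $i$, which contradicts~\eqref{eq:baire} for large $i$.

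Every $f$ with $\alpha(f)>\omega$ lies in some $A_j$ for some rational $\beta>\omega$. These functions therefore form a meager set. The space of analytic functions on $\cR$ is complete and metrizable, so the complement is residual and dense. This proves part (b).

\section{A finite algorithm for selecting the domain}\label{sec:algorithm}

The rule~\eqref{eq:e} searches over all admissible domains. We finish by showing that an explicit list of polygons does almost as well.

\begin{lemma}\label{lem:list}
Let $D\geq1$ and $0<\kappa<1$. There is a list of at most $C_{x,\kappa}e^{C_\kappa D}$ admissible polygonal domains such that every admissible $\Omega$ with $d_\Omega(-1,x)\leq D$ contains a listed domain $U$ with
\[
\omega(U)\geq(1-\kappa)\,\omega(\Omega)^{1+\kappa},\qquad R(U)\geq R(\Omega)/8.
\]
\end{lemma}

\begin{proof}
Put in the list one admissible square $U_0$, so large that $\omega(U_0)\geq1-\kappa$ and $R(U_0)=1$. It serves whenever $\delta_\Omega(x)\geq\operatorname{diam}U_0$. In the remaining cases, \eqref{eq:koebe2} gives $2e^{-2D}\leq\delta_\Omega(x)\leq\operatorname{diam}U_0$.

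Choose a rectangle $P_0$, symmetric about both axes and relatively compact in $\Sigma$, whose hyperbolic density at $0$ is at most $1+\kappa$. The rectangle $P=P_0+[-D,0]$ then has density at most $1+\kappa$ on $[-D,0]$. Choose points $w_1=0,w_2,\dots,w_m$ in $\Sigma$, with $m\leq C_\kappa D$, such that in the hyperbolic metric of $\Sigma$ consecutive points are within $1/25$ of each other and every point of $P$ is within $1/25$ of some $w_j$.

Put $z_j=\phi_\Omega^{-1}(w_j)$ and $\delta_j=\delta_\Omega(z_j)$. By~\eqref{eq:koebe2}, the disks $|z-z_j|<\delta_j/10$ cover $\phi_\Omega^{-1}(P)$, and the $j$th disk contains $z_{j+1}$. Let $r_j$ be the power of two in $(\delta_j/4,\delta_j/2]$. Let $Z_j$ be the open axis-parallel square of side $2r_j$ centered at a point of $(r_j/2)(\mathbb{Z}+i\mathbb{Z})$ nearest to $z_j$. Then $Z_j$ contains the $j$th disk and lies in $\Omega$.

Consecutive squares overlap, and $r_{j+1}/r_j\in\{\frac12,1,2\}$. So, given $Z_j$, the number of possibilities for $Z_{j+1}$ is bounded by an absolute constant. The square $Z_1$ contains $x$, and there are at most $C_{x,\kappa}D$ possibilities for it. For each chain of squares obeying these rules, take the union of the squares and their complex conjugates, and fill in the holes. List the result if it contains $[-1,x]$. The list has the stated size.

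Let $U$ be the domain obtained from the chain for $\Omega$. Since $\Omega$ is symmetric and simply connected, $\phi_\Omega^{-1}(P)\subset U\subset\Omega$. Hence $\lambda_\Omega\leq\lambda_U\leq(1+\kappa)\lambda_\Omega$ on $[-1,x]$. Now~\eqref{eq:omegau} and Lemma~\ref{lem:u} give $\omega(U)\geq\omega(\Omega)^{1+\kappa}$, and~\eqref{eq:koebe} gives $\delta_U\geq\delta_\Omega/8$ on $[-1,1]$.
\end{proof}

Testing one domain $U$ for consistency is a convex problem. Put $x_{N+1}=x$ and $\zeta_k=\Phi_U(x_k)$, and let $\mathbf{K}$ be the positive definite matrix with entries $1/(1-\zeta_k\zeta_l)$. Let $\mathbf{V}=\operatorname{diag}(v_0,\dots,v_{N+1})$. By Pick's theorem~\cite{Gar}, some function in $B_U(Q)$ takes the values $v_k$ at the points $x_k$ if and only if $Q^2\mathbf{K}-\mathbf{V}\mathbf{K}\mathbf{V}^*\succeq0$. Taking a Schur complement, the data can be fitted on $U$ exactly when the constraints
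\begin{equation}\label{eq:sdp}
\begin{bmatrix}Q^2\mathbf{K}&\mathbf{V}\mathbf{K}\\ \mathbf{K}\mathbf{V}^*&\mathbf{K}\end{bmatrix}\succeq0,\qquad|v_k-y_k|\leq\eps\quad(0\leq k\leq N)
\end{equation}
are feasible. In that case $v_{N+1}$ is the value of a fit at $x$.

\begin{theorem}\label{thm:algorithm}
Fix $0<R\leq1$ and $0<\kappa<1$. There is a scheme that solves at most $C_{x,R,\kappa}(1+L)^{C_\kappa}$ problems of the form~\eqref{eq:sdp} and satisfies
\[
|f(x)-e(x)|\leq2C_0\,Q\left(\frac\eps Q\right)^{(1-\kappa)\,\theta\,\omega(\Omega)^{2+\kappa}},\qquad\theta=\max\Big\{0,1-\frac{8bL}{NR}\Big\},
\]
for every admissible $\Omega$ with $R(\Omega)\geq R$ and every $f\in B_\Omega(Q)$.
\end{theorem}

\begin{proof}
Take the list of Lemma~\ref{lem:list} with $D=4/R+\frac12\log(1+L)$, and discard the domains with $R(U)<R/8$. Test the rest in decreasing order of $\omega(U)$. Return $v_{N+1}$ from the first feasible problem, or $0$ if there is none.

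Write $\omega=\omega(\Omega)$. If $\omega^2(1+L)<1$, then the claimed bound is at least $2Q$ and holds trivially. Otherwise Lemma~\ref{lem:u} gives $d_\Omega(1,x)\leq\frac12\log(1+L)$, and~\eqref{eq:koebe} gives $d_\Omega(-1,1)\leq4/R$. So Lemma~\ref{lem:list} provides a listed domain contained in $\Omega$. It has not been discarded, and it is feasible because $f$ fits the data. The selected domain $U$ therefore has $\omega(U)\geq(1-\kappa)\omega^{1+\kappa}$.

By Theorem~\ref{thm:omega}, $\omega(\Omega\wedge U)\geq(1-\kappa)\omega^{2+\kappa}$, and $R(\Omega\wedge U)\geq R/8$. Apply Lemma~\ref{lem:oversampled} on $\Omega\wedge U$ to $(f-\widetilde f)/(2Q)$, where $\widetilde f$ is the selected fit.
\end{proof}

The polygons and their conformal maps do not depend on the data. The count in Theorem~\ref{thm:algorithm} is of convex problems solved in exact arithmetic, and the exponent $C_\kappa$ is large. It remains open whether a method as fast as rational approximation can obey the square law.

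\end{document}
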